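# An order barrier for physical-frame polynomials on curved meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid high-order, discontinuous Galerkin and cut finite element methods treat curved geometry by restricting polynomials in the physical coordinates to curved cells. This gives optimal convergence for smooth solutions. We prove that it does not for the Poisson problem on a three-dimensional domain with a curved re-entrant edge, even when the geometry is exact and the cells are arbitrary measurable sets adapted to the solution. With $N$ cells and gradients of degree $k$, the best exponent of convergence at a typical point of an analytic edge grows like $k^{3/4}$, $k^{2/3}$ or $k$, according as the Zariski closure of the edge has dimension three, two or one. At any curved edge of opening $\omega>\pi$, the error $O(h^{k+1})$ cannot be reached with $O(h^{-3})$ cells of diameter at most $h$ once $k+1>6\pi/\omega$, and this threshold is sharp. If the edge is analytic and lies on no algebraic surface, the exponential rate known for straight edges is also lost. Polynomials in coordinates fitted to the edge recover the optimal approximation order for every $k$.

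**Key words:** hybrid high-order methods, curved meshes, edge singularities, lower bounds, polytopal methods.

**MSC2010:** 65N15, 65N30, 41A25, 41A17.

## 1 Introduction

Replacing a curved domain by a polytope limits the accuracy of standard finite elements [25, 27]. The classical remedy is to map polynomials from a reference element, but distorted mappings can themselves lower the approximation order [2, 6]. Many recent methods therefore keep the exact geometry and use *physical-frame* polynomials, that is, polynomials in the Cartesian coordinates restricted to each curved cell. Examples are discontinuous Galerkin methods on general curved elements [12] and fitted or unfitted hybrid high-order (HHO) methods [7, 11]. The computable projections in curved virtual element methods [3, 4] are of the same kind.

The article of Yemm [29] completes this programme for HHO by removing mappings from the faces as well. Its face spaces contain the normal traces of polynomial fields, and its energy error is $O(h^{k+1})$ on regular curved meshes whenever the solution is piecewise $H^{k+2}$. That hypothesis fails along re-entrant edges, which arise whenever two smooth solids are joined transversally and which are usually curved.

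For straight edges the lack of regularity costs nothing. Anisotropic grading gives the optimal order with $O(h^{-3})$ cells [1, 10]. Geometric grading with $O(L)$ layers and degree $O(L)$ gives an error $e^{-bL}$ [22], which along an edge and away from corners amounts to $\exp(-bN^{1/4})$ with $N$ unknowns. Since physical-frame methods accept cells that bend with the geometry, one would expect the same results for curved edges.

We show that this expectation is false, and that neither the mesh nor the design of the scheme is responsible. At distance $\delta$ from the edge, the solution varies on the scale $\delta$ across the edge and on the scale $1$ along it. An efficient cell is thus a long, thin, curved tube. A polynomial can resolve the cross-section of such a tube only by spending part of its degree on following the curve, and the cost depends on the algebraic nature of the curve. At a helical edge, for instance, the best possible order grows like $k^{2/3}$.

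The closest lower bounds that we know concern prescribed families of mapped elements [2, 26], or oscillatory functions on regular meshes [17]. We know of none for singular solutions on unrestricted partitions. Our tools come from complex analysis. The use of the Bombieri–Skoda theorem to trade multiplicity for degree is borrowed from transcendence theory [5, 28], and the last step of Section 6 follows the idea behind Siu's theorem on Lelong numbers [23]. Polynomial inequalities on transcendental curves are studied in [8, 14]; here we need them on thin tubes around such curves.

Section 2 defines the approximation errors and describes the solution near the edge. The results are stated in Section 3. The lower bounds are proved in Sections 4–6, and the meshes showing their sharpness are built in Section 7.

### 1.1 Model and assumptions on the mesh

Let $\Omega\subset\mathbb R^3$ be a bounded domain, and let $u\in H^1_0(\Omega)$ solve
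$$-\Delta u=f,\qquad f\in C^\infty(\overline\Omega),\quad f\ge0,\quad f\not\equiv0 .$$
One may take $f\equiv1$.

**Assumption 1 (Re-entrant edge).** Near a point $x_0\in\partial\Omega$ there are smooth coordinates $(t,y)\in\mathbb R\times\mathbb R^2$, centred at $x_0$, in which $\Omega=\{y\in\mathcal C\}$. Here $\mathcal C$ is an open sector with opening in $(\pi,2\pi)$.

The edge is the arc $\Gamma=\{y=0\}$. We denote the dihedral angle of $\Omega$ along it by $\omega(t)$, and put $\lambda(t)=\pi/\omega(t)\in(\frac12,1)$ and $\lambda_0=\lambda(0)$.

We may take $t$ to be the arc length parameter of the nearest point $\gamma(t)\in\Gamma$. A smooth orthonormal frame of the normal planes identifies $x-\gamma(t)$ with a number $\zeta\in\mathbb C$, and we set $\rho=|\zeta|$. Then $y=H(t)\zeta+O(\rho^2)$ with $H(t)$ real-linear. After a linear change of $y$, we have $H(0)=I$.

A *mesh* is any finite partition into measurable sets, called cells. Cells need not be connected or regular, and they may depend on $u$.

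The constants in $\lesssim$ and $\simeq$ do not depend on the mesh, on the approximating polynomials, or on the small scales introduced below. They may depend on $u$, on fixed auxiliary parameters and, except in Section 6, on $k$.

We use four known results.

**(R) Remez inequality** [9]. If $K\subset\mathbb R^d$ is a convex body, $A\subset K$ has positive measure and $p$ is a real polynomial, then $\sup_K|p|\le(4d|K|/|A|)^{\deg p}\sup_A|p|$.

**(V) Sublevel estimate** [13]. If a real function satisfies $|\phi^{(l)}|\ge b>0$ on an interval, then $|\{|\phi|\le\eta\}|\le C_l(\eta/b)^{1/l}$.

**(BS) Bombieri–Skoda theorem** [5, 24]. If $\psi\not\equiv-\infty$ is plurisubharmonic on $\mathbb C^d$ and $\varepsilon>0$, there is an entire function $F\not\equiv0$ with
$$\int_{\mathbb C^d}|F|^2e^{-\psi}(1+|z|^2)^{-d-\varepsilon}<\infty .$$
If $\psi\le2A\log(1+|z|)+C$, it follows that $F$ is a polynomial of degree less than $A+\varepsilon$.

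**(DK) Demailly–Kollár theorem** [16, Theorem 0.2]. Let $\varphi$ be plurisubharmonic, let $e^{-2c'\varphi}$ be integrable near a compact set $K$, and let $0<c<c'$. If plurisubharmonic functions $\psi$ tend to $\varphi$ in $L^1_{\rm loc}$, then $e^{-2c\psi}\to e^{-2c\varphi}$ in $L^1$ near $K$.

## 2 Discrete model

Let $\mathbb P^k$ be the space of polynomials of degree at most $k$ in the Cartesian coordinates. For a neighbourhood $U$ of $x_0$ we define
$$E_k(N;U)=\inf\|\nabla u-\boldsymbol q\|_{L^2(\Omega\cap U)} .$$
The infimum runs over all meshes of $\Omega\cap U$ with at most $N$ cells and all fields $\boldsymbol q$ that belong to $(\mathbb P^k)^3$ on each cell. The *best local exponent* is
$$\sigma_k=\sup\{s:\ E_k(N;U)=O(N^{-s})\text{ for some neighbourhood }U\text{ of }x_0\}.$$
The optimal order $h^{k+1}$ corresponds to the exponent $(k+1)/3$. We define $E_{hp}(N;U)$ in the same way, with a degree $k_T$ on each cell $T$ and the constraint $\sum_T\dim\mathbb P^{k_T}\le N$.

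The potential reconstruction $\mathrm p_h^{k+1}\underline u_h$ of [29] belongs to $\mathbb P^{k+1}$ on each cell. On a mesh $\mathcal T_h$ with $N$ cells it therefore satisfies
$$|u-\mathrm p_h^{k+1}\underline u_h|_{H^1(\mathcal T_h)}\ge E_k(N;U),$$
whatever the face spaces and the stabilisation. The same holds for every method whose discrete gradient or flux is piecewise in $(\mathbb P^k)^3$.

### 2.1 The solution near the edge

The next lemma belongs to the classical theory of edge singularities [15, 20]. We include a proof of the form that we need. Fix a closed sector $\mathcal C'$ with non-empty interior such that $\mathcal C'\setminus\{0\}\subset\mathcal C$.

**Lemma 1 (Edge singularity).** *For each $0<\mu<\lambda_0$ there is a neighbourhood of $x_0$ on which*
$$|\partial_t^i\partial_y^\beta u|\le C_{i,\beta}\,\rho^{\mu-|\beta|}\qquad\text{for all }i,\beta. \tag{2.1}$$
*Moreover, there is a continuous, nowhere vanishing complex function $c(t)$ such that, near $x_0$,*
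$$u=\operatorname{Re}\big(c(t)\zeta^{\lambda(t)}\big)+O(\rho)\qquad\text{for }\zeta\in\mathcal C'. \tag{2.2}$$

*Proof.* Let $\mathcal L$ be $-\Delta$ written in the coordinates $(t,y)$. Its principal part at the origin is the Euclidean one. Take $\mu<\mu'<\lambda_0$ and measure the angle $\vartheta$ from the bisector of $\mathcal C$. On the intersection of $\Omega$ with a small cylinder, the function $\psi=|y|^\mu\cos\mu'\vartheta$ satisfies
$$\psi\simeq\rho^\mu,\qquad \mathcal L\psi\gtrsim\rho^{\mu-2}.$$

Difference quotients in $t$ show that each $v=\partial_t^iu$ is in $H^1$ near $x_0$ and vanishes on the two faces. We prove by induction on $i$ that all derivatives of $v$ of order $l$ are $O(\rho^{\mu-l})$.

Differentiating the equation and using the induction hypothesis gives $\mathcal Lv=g$, where the derivatives of $g$ of order $l$ are $O(\rho^{\mu-2-l})$. Hardy's inequality shows that $g\in H^{-1}$. Let $v_1$ solve $\mathcal Lv_1=g$ with zero boundary values. The maximum principle gives $|v_1|\lesssim\psi$.

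The function $v_2=v-v_1$ is harmonic and vanishes on the faces, so it is locally bounded. On a small cylinder centred at $(t_1,0)$ we compare it with a multiple of the supersolution $\psi+(t-t_1)^2$, and obtain $|v_2(t_1,y)|\lesssim\psi$. Schauder estimates on balls of radius proportional to $\rho$ finish the induction step. Each step shrinks the cylinder by an arbitrarily small amount, so (2.1) follows.

For (2.2), fix $t$ and consider $V(w)=u(t,H(t)w)$ on a sector of opening $\omega(t)$. Use polar coordinates $(r,\vartheta)$, with the angle now measured from a side. By (2.1) with $\mu=\frac12$, we have $|\Delta V|\lesssim r^{-1/2}$. Write $V=V_1(r)\sin\lambda\vartheta+R$, with $R$ orthogonal to $\sin\lambda\vartheta$ on each arc. Then
$$V_1''+r^{-1}V_1'-\lambda^2r^{-2}V_1=O(r^{-1/2}),$$
so $V_1=c_1(t)r^\lambda+O(r^{3/2})$. The angular norm $\phi(r)=\|R(r,\cdot)\|_{L^2}$ satisfies
$$\phi''+r^{-1}\phi'-4\lambda^2r^{-2}\phi\ge-Cr^{-1/2}$$
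wherever it is positive. Comparison gives $\phi\lesssim r^{p}$ for a fixed $p$ with $1<p<\min(\frac32,2\inf\lambda)$. The local maximum estimate then gives $|R|\lesssim r^p$.

Thus $V=c_1(t)r^\lambda\sin\lambda\vartheta+O(r^p)$ uniformly in $t$, which also shows that $c_1$ is continuous. Since $\omega>\pi$, the domain contains a ball touching $\Gamma$ at $\gamma(t)$. Hopf's lemma gives $V\gtrsim r$ along some ray, and so $c_1(t)>0$. Finally, $w=\zeta+O(\rho^2)$ yields (2.2). ∎

**Lemma 2 (Rescaled solution).** *Write $u$ in the coordinates $(t,\zeta)$. For every $l$ and every compact $K\subset\mathbb R\times\operatorname{int}\mathcal C'$ there is $\varsigma>0$ such that, uniformly for $t$ near $0$,*
$$\Big\|\delta^{-\lambda(t)}u(t+\delta^{1/2}\tau,\delta\xi)-\operatorname{Re}\big(c(t)\xi^{\lambda(t)}\big)\Big\|_{C^l(K)}\lesssim\delta^{\varsigma},$$
*the norm being taken in the variables $(\tau,\xi)$.*

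*Proof.* The bounds (2.1) hold also in the coordinates $(t,\zeta)$. Take $\mu=\frac12$ and enlarge $K$ slightly. By (2.1) and (2.2), the difference is $O(\delta^{1-\lambda(t)})$, and each of its derivatives is $O(\delta^{-1/2})$. Interpolate between $C^0$ and $C^{l'}$ with $l'$ large. ∎

## 3 Error estimates

When $\Gamma$ is real-analytic, let $Z\subset\mathbb C^3$ be its Zariski closure, the smallest algebraic set containing it. The set $Z$ is irreducible, and we put $n=\dim Z\in\{1,2,3\}$. If $n\le2$, let $a$ be the least degree of an algebraic surface containing $\Gamma$.

**Theorem 3 (Growth of the best order).** *Suppose that $\Gamma$ is real-analytic. Then, as $k\to\infty$,*
$$\sigma_k\le(1+o(1))\cdot\begin{cases}4\cdot6^{-1/4}\,k^{3/4}&\text{if }n=3,\\[2pt] \tfrac32(2a)^{2/3}\,k^{2/3}&\text{if }n=2,\\[2pt] (a/\deg Z)\,k&\text{if }n=1.\end{cases}$$
*The three powers of $k$ are sharp. For every $x_0$ outside a countable subset of $\Gamma$ there is $c>0$ such that $\sigma_k\ge ck^{3/4}$, $\sigma_k\ge ck^{2/3}$ or $\sigma_k\ge ck$, respectively, for all $k$.*

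We call a family of meshes *economical* if its cells have diameter at most $h$ and there are $O(h^{-3})$ of them. This is the usual requirement on graded meshes.

**Theorem 4 (Threshold for the optimal order).** *Suppose that $\Gamma$ has non-zero curvature at $x_0$. It need not be analytic.*

1. *Let $k+1>6\lambda_0$. On every economical family of meshes, every field $\boldsymbol q_h$ that is piecewise in $(\mathbb P^k)^3$ satisfies, for small $h$,*
$$\|\nabla u-\boldsymbol q_h\|_{L^2(\Omega\cap U)}\gtrsim h^{k+1-\varepsilon}.$$
*Here $U$ is any neighbourhood of $x_0$ and $\varepsilon$ is any number less than $(k+1-6\lambda_0)/(5k+11)$.*
2. *Let $k+1<6\lambda_0$. For some neighbourhood $U$ there is an economical family on which the best error is $O(h^{k+1})$.*
3. *If $\mathbb P^k$ is replaced by the polynomials of degree $k$ in $(t,y)$, the conclusion of part 2 holds for every $k$.*

**Theorem 5 (Loss of the exponential rate).** *Suppose that $\Gamma$ is real-analytic and $n=3$. Then, for every neighbourhood $U$ of $x_0$,*
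$$\lim_{N\to\infty}N^{-1/4}\log E_{hp}(N;U)=0 .$$
*Thus no bound $C\exp(-bN^{1/4})$ with $b>0$ holds, even along a subsequence.*

**Remark 1 (Examples).** The curve $(t,e^t,e^{\sqrt2t})$ has $n=3$. A circular helix, such as the root of a screw thread, has $n=2$ and $a=2$. For algebraic curves, Bézout's theorem and a dimension count give $a\le\sqrt{6\deg Z}$, so an edge of high degree allows only a small fraction of the optimal order.

Theorem 4 applies to all curved edges, including circles. Every $k\ge5$ is suboptimal at every curved re-entrant edge, and so is $k=3$ when $\omega>3\pi/2$.

**Remark 2 (Scope).** The lower bounds on the error apply to all the methods of Section 2. The positive statements concern best approximation, and we do not analyse a particular scheme on the meshes of Section 7. We do not decide the case $k+1=6\lambda_0$ in Theorem 4, or the cases $n\le2$ in Theorem 5.

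*Proof of Theorems 3, 4 and 5.* The upper bounds on $\sigma_k$ follow from Proposition 8 below, with the following choices in (4.1):

- for $n=3$, take $\nu=\lceil(6k)^{1/4}\rceil$ and $j=\binom{\nu+3}3$;
- for $n=2$, take $\nu=\lceil(2ak)^{1/3}\rceil$ and $j=\binom{\nu+2}2$;
- for $n=1$, take $\nu=\deg Z-1$ and $j=\lceil\sqrt k\rceil+1$.

Part 1 of Theorem 4 is proved in Section 5, and Theorem 5 in Section 6. The lower bounds on $\sigma_k$ and parts 2 and 3 of Theorem 4 are proved in Section 7. ∎

## 4 Analysis of polynomials in thin tubes

Consider an analytic arc $\{(x_1,\phi(x_1))\}\subset\mathbb R^d$, and write $w=(x_2,\dots,x_d)-\phi(x_1)$. Fix an integer $j\ge2$. We give $x_1-b$ the weight $1$ and each component of $w$ the weight $j$. We denote by $\operatorname{ord}_bp$ the least weight of a monomial in the Taylor series of $p$ at $(x_1,w)=(b,0)$.

**Lemma 6 (Zero estimate).** *Suppose that the arc lies on no algebraic hypersurface of degree at most $\nu$. For all $b$ outside a discrete set, every non-zero polynomial $p$ satisfies*
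$$\operatorname{ord}_bp\le\frac{\deg p}{\nu+1}\Big(\binom{\nu+d}d+(d-1)j\Big).$$

*Proof.* The $D=\binom{\nu+d}d$ monomials of degree at most $\nu$ restrict to linearly independent analytic functions on the arc. Their Wronskian therefore has only isolated zeros. Let $b$ not be one of them.

Assume $\deg p\ge1$, and take $0<c<(\nu+1)/\deg p$. By (BS) with $\psi=2c\log|p|$, there is a polynomial $F\ne0$ of degree at most $\nu$ such that $|F|^2|p|^{-2c}$ is locally integrable. Its restriction to the arc vanishes at $b$ to order at most $D-1$.

Consider the complex polydisc $\Pi_s=\{|x_1-b|<s,\ |w_i|<s^j\}$. Orthogonality of monomials gives
$$\int_{\Pi_s}|F|^2\ge C^{-1}s^{2D+2(d-1)j},$$
while $|p|\le Cs^{\operatorname{ord}_bp}$ on $\Pi_s$. Letting $s\to0$, we find $c\operatorname{ord}_bp\le D+(d-1)j$. Now let $c$ increase to its upper limit. ∎

We next choose coordinates $(x_1,w_1,w_2)$ and a space $\mathcal V\subset\mathbb P^k$. Write $\Gamma=\{(x_1,\phi_2(x_1),\phi_3(x_1))\}$ in suitable Cartesian coordinates, and put $w_1=x_2-\phi_2(x_1)$.

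*The case $n=3$.* Set $w_2=x_3-\phi_3(x_1)$, $w=(w_1,w_2)$ and $\mathcal V=\mathbb P^k$. Set also $d=3$ and $a=1$, and let $\nu\ge0$ be arbitrary.

*The case $n\le2$.* Let $g$ be a real polynomial of the least degree $a$ that vanishes on $\Gamma$. By minimality, $g$ is irreducible over $\mathbb C$. Choose the $x_3$-axis generically. Then $x_3^a$ occurs in $g$, and the projection of $\Gamma$ to the $(x_1,x_2)$-plane lies on no algebraic curve of degree at most $\nu$. Here $\nu$ is arbitrary if $n=2$, and $\nu=\deg Z-1$ if $n=1$.

Again by minimality, $\partial_3g$ has only isolated zeros on $\Gamma$. Away from them we use $w_2=g(x)$ as the third coordinate. Set $w=w_1$ and $d=2$, and let $\mathcal V$ consist of the elements of $\mathbb P^k$ whose degree in $x_3$ is less than $a$. Division by $g-z$ shows that every $q\in\mathbb P^k$ agrees on the surface $\{w_2=z\}$ with an element of $\mathcal V$.

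In both cases we put
$$W=\frac{ak}{\nu+1}\Big(\binom{\nu+d}d+(d-1)j\Big). \tag{4.1}$$
For $b$ outside a discrete set,
$$\operatorname{ord}_bq\le W\qquad\text{for all }q\in\mathcal V\setminus\{0\}, \tag{4.2}$$
where for $n\le2$ the polynomial is first restricted to $\{w_2=0\}$.

For $n=3$, (4.2) is Lemma 6. For $n\le2$, consider the resultant $p(x_1,x_2)$ of $g$ and $q$ with respect to $x_3$. It is non-zero, has degree at most $ak$, and lies in the ideal $(g,q)$. Hence $\operatorname{ord}_bq\le\operatorname{ord}_bp$, and Lemma 6 applies to $p$.

Let $J$ be a compact interval that avoids the exceptional points, and let $Q\subset\mathbb R^2$ be a closed square with sides parallel to the axes. Put
$$R_\delta=\{x_1\in J,\ (w_1,w_2)\in\delta Q\},\qquad\theta=\delta^{1/j}.$$
A *leaf* is $R_\delta$ itself if $n=3$, and a section $R_\delta\cap\{w_2=z\}$ if $n\le2$. Relative measures are taken in these coordinates. We fix a norm $\|\cdot\|$ on $\mathcal V$.

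**Lemma 7 (Remez inequality on a tube).** *Let $\delta$ be small. If $q\in\mathcal V$ satisfies $|q|\le1$ on a subset of a leaf of relative measure at least $\theta$, then*
$$\|q\|\lesssim\delta^{-W/(j-1)}.$$

*Proof.* Let $M=\lfloor W/(j-1)\rfloor$ and $A=1+\delta^{M+1}\|q\|$. Let $\hat q$ be the Taylor polynomial of $q$ of degree $M$ in $(w_1,w_2)$. Then $|q-\hat q|\lesssim\delta^{M+1}\|q\|$ within distance $O(\delta)$ of $\Gamma$. On the leaf we may write
$$\hat q=\sum_{|\beta|\le M}q_\beta(x_1)\,(w/\delta)^\beta,$$
where the $q_\beta$ belong to a fixed finite-dimensional space of analytic functions near $J$.

By Fubini's theorem and (R), the inequality
$$\sum_\beta q_\beta(x_1)^2\le C\theta^{-2M}A^2$$
holds on a subset of $J$ of relative measure at least $\theta/2$. The non-zero elements of a finite-dimensional space of analytic functions have boundedly many zeros on $J$, by compactness and Rouché's theorem. The inequality therefore holds on an interval $J'$ of length $\simeq\theta$. Consequently
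$$|q|\lesssim\theta^{-M}A\qquad\text{on the box }J'\times\{|w|\le\theta^j\},$$
with $w_2=z$ fixed if $n\le2$.

Expand $q$ in $(x_1,w)$ at the centre of this box, and let $\tilde q$ be the sum of the monomials of weight at most $W$. On the box, $|q-\tilde q|\lesssim\theta^{W'}\|q\|$ with $W'=\lfloor W\rfloor+1$. By (4.2) and compactness, the largest coefficient of $\tilde q$ is $\gtrsim\|q\|$, uniformly in the centre and for small $z$. Scaling the box to unit size gives
$$\|q\|\lesssim\theta^{-W}\sup|\tilde q|\lesssim\theta^{-W-M}+\big(\theta^{j(M+1)-W-M}+\theta^{W'-W}\big)\|q\| .$$
Both exponents in the bracket are positive, so the last term can be absorbed. The result follows from $W+M\le jW/(j-1)$. ∎

**Proposition 8 (Lower bound on arbitrary meshes).** *Let $l=\lfloor W/(j-1)\rfloor+2$. For every neighbourhood $U$ of $x_0$ and all large $N$,*
$$E_k(N;U)\gtrsim N^{-l-j}.$$
*In particular, $\sigma_k\le j+2+W/(j-1)$.*

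*Proof.* We first choose $J$, $Q$ and a directional derivative $v=\boldsymbol e\cdot\nabla u$, with $\boldsymbol e$ a fixed unit vector, such that for small $\delta$ we have $R_\delta\subset\Omega\cap U$ and
$$|v|\le\delta^{-1},\qquad|\partial_{w_1}^lv|\ge\delta^{-l}\qquad\text{on }R_\delta. \tag{4.3}$$

Fix a non-exceptional point of $\Gamma$ close to $x_0$, and put $w_i=\delta Y_i$. As $\delta\to0$, the quotient $\zeta/\delta$ tends smoothly to $\xi=Y_1\zeta_1+Y_2\zeta_2$, where $\zeta_1,\zeta_2$ is a real basis of $\mathbb C$. By Lemma 2, $\delta^{1-\lambda}\nabla u$ tends smoothly to a field whose two normal components are the real part and minus the imaginary part of $c\lambda\xi^{\lambda-1}$. The $l$-th derivative of this function in $Y_1$ is
$$c\,\lambda(\lambda-1)\cdots(\lambda-l)\,\zeta_1^l\,\xi^{\lambda-1-l}\ne0 .$$
Choose $(Y_1,Y_2)$ with $\xi\in\operatorname{int}\mathcal C'$, and let $\boldsymbol e$ be the direction of the corresponding non-zero vector. By continuity, and since $0<\lambda<1$, (4.3) holds for small enough $J$ and $Q$.

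Put $\eta=c_0\theta^l$ with $c_0$ small. We claim that, for every $q\in\mathbb P^k$, the set $\{|v-q|\le\eta\}$ has relative measure less than $\theta$ in $R_\delta$.

If not, it has relative measure at least $\theta$ in some leaf, on which we may assume $q\in\mathcal V$. Since $|q|\le2\delta^{-1}$ on this set, Lemma 7 gives
$$\|q\|\lesssim\delta^{-1-W/(j-1)}=o(\delta^{-l}).$$
Hence $|\partial_{w_1}^l(v-q)|\ge\frac12\delta^{-l}$ on the leaf. Applying (V) along each $w_1$-segment bounds the relative measure by $C\eta^{1/l}=Cc_0^{1/l}\theta$. For small $c_0$ this is a contradiction, and the claim is proved.

Now take $\theta=1/(2N)$. Any $N$ polynomials all differ from $v$ by more than $\eta$ on at least half of $R_\delta$. Since $|R_\delta|\simeq\delta^2$, the error is $\gtrsim\eta\delta\simeq N^{-l-j}$. ∎

## 5 Analysis of the curvature threshold

We need a sublevel estimate that is uniform under perturbation. Real sublevel exponents are not stable in general, so we pass through the complex domain. Let $B$ be the closed unit ball of $\mathbb R^3$.

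**Lemma 9 (Uniform sublevel estimate).** *Let $m\ge2$ and*
$$F_0(X)=A\prod_{l=1}^m(X_2+iX_3-\alpha_lX_1),$$
*where $A\ne0$ and the $\alpha_l\in\mathbb C$ are distinct. For every $0<c<3/m$ there is a neighbourhood $\mathcal N$ of $F_0$, in the space of complex forms of degree $m$, such that*
$$|\{X\in B:\ |F(X)-q(X)|\le\varepsilon\}|\lesssim\varepsilon^c$$
*for all $F\in\mathcal N$, all complex polynomials $q$ of degree less than $m$, and all $\varepsilon>0$.*

*Proof.* We may assume that $\varepsilon$ is small. Fix $c<c_1<c_2<3/m$. Identify a complex polynomial $P$ of degree at most $m$ with the pair $(P_1,P_2)$ of its real and imaginary parts. These pairs form a real vector space, of dimension $D$ say. We also allow their coefficients and arguments to become complex.

*Step 1: complex integrability.* For $F_0$, the polynomials $P_1\pm iP_2$ are products of linear forms. Their common zeros in $\mathbb C^3$ form $m^2$ lines, and their differentials are independent along these lines away from the origin. Since $c_2<2$, the function $(|P_1|^2+|P_2|^2)^{-c_2}$ is integrable on the unit sphere. Since $mc_2<3$, homogeneity shows that it is locally integrable on $\mathbb C^3$.

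The same holds for a slightly larger exponent. By (DK), the integral of $(|P_1|^2+|P_2|^2)^{-c_2}$ over the complex ball of radius $2$ is bounded for all $(P_1,P_2)$ in a complex neighbourhood of the pair associated with $F_0$.

*Step 2: real sublevel sets.* For an integer $p\ge1$, consider the real polynomial map
$$\mathcal H(P,X^1,\dots,X^p)=\Big(\prod_{l=1}^pP_{i_l}(X^l)\Big)_{i\in\{1,2\}^p}.$$
By Step 1 and Fubini's theorem, $|\mathcal H|^{-2c_2}$ is locally integrable in the complex variables.

It follows that $|\mathcal H|^{-c_2}$ is locally integrable in the real variables (cf. [21]). Indeed, take a log resolution defined over $\mathbb R$ [18]. Let $a_E$ and $b_E$ be the orders of the Jacobian and of $\mathcal H$ along a divisor $E$. Complex integrability means that $c_2b_E<a_E+1$ for all $E$ over the point considered. Real integrability requires this only for the divisors with real points.

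There is thus a real neighbourhood $\mathcal N_1$ of $F_0$, independent of $p$, such that
$$\int_{\mathcal N_1}\Big(\int_B|P|^{-c_2}\Big)^p\,dP<\infty .$$
Let $P$ lie in a smaller neighbourhood $\mathcal N_2$, and let $V=|\{X\in B:|P|\le\varepsilon\}|$. Every $P'$ with $\sup_B|P'-P|\le\varepsilon$ satisfies $\int_B|P'|^{-c_2}\ge V(2\varepsilon)^{-c_2}$. Hence $V^p\varepsilon^{D-pc_2}\lesssim1$. Taking $p$ large gives
$$|\{X\in B:|P|\le\varepsilon\}|\lesssim\varepsilon^{c_1}\qquad\text{for }P\in\mathcal N_2. \tag{5.1}$$

*Step 3: large lower-order terms.* Let $V>0$ now be the measure in the statement. By (R), the coefficients of $q$ are $O(V^{-m})$. Put $R=CV^{-m}$ with $C$ large. If $\mathcal N$ is small, then
$$R^{-m}(F-q)(RX)=F(X)-R^{-m}q(RX)$$
belongs to $\mathcal N_2$. So (5.1) gives $R^{-3}V\lesssim(\varepsilon R^{-m})^{c_1}$, that is,
$$V^{1+m(3-mc_1)}\lesssim\varepsilon^{c_1}.$$
It remains to choose $c_1$ close enough to $3/m$. ∎

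*Proof of Theorem 4, part 1.* Put $m=k+1$. Let $\kappa(t)\ne0$ be the curvature of $\Gamma$, and use the principal normal $\boldsymbol n$ and the binormal $\boldsymbol b$ as the normal frame. Define
$$\mathcal A_t(X)=\gamma(t)+\delta^{1/2}X_1\gamma'(t)+\delta X_2\boldsymbol n(t)+\delta X_3\boldsymbol b(t),$$
$$G_t=\delta^{1-\lambda(t)}\,\big((\boldsymbol n(t)-i\boldsymbol b(t))\cdot\nabla u\big)\circ\mathcal A_t .$$
As $\delta\to0$, the variables $(\tau,\xi)$ of Lemma 2 tend smoothly to $(X_1,\,X_2+iX_3-\kappa X_1^2/2)$. Fix $\xi_0\in\operatorname{int}\mathcal C'$. Near the point $X_1=0$, $X_2+iX_3=\xi_0$, we therefore have
$$G_t\longrightarrow c(t)\lambda(t)\big(X_2+iX_3-\kappa(t)X_1^2/2\big)^{\lambda(t)-1}$$
in $C^{m+1}$, uniformly in $t$.

To expand this limit at that point, put $z=X_2+iX_3-\xi_0$ and use the generating function of the Gegenbauer polynomials:
$$(1-2\alpha s+s^2)^{\lambda-1}=\sum_lC_l^{(1-\lambda)}(\alpha)\,s^l,\qquad s^2=-\frac{\kappa X_1^2}{2\xi_0},\quad-2\alpha s=\frac z{\xi_0}.$$
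The term with index $m$ is the homogeneous part of degree $m$ in $(X_1,z)$. Since $1-\lambda>0$, the polynomial $C_m^{(1-\lambda)}$ has $m$ simple zeros. So for $t=0$ the Taylor form of degree $m$ is a form $F_0$ as in Lemma 9.

Choose $b>5m/6$, and then $c$ with $5/(2b)<c<3/m$. Let $\mathcal N$ be given by Lemma 9. There are an interval $I$ around $0$ and a ball $\mathcal B$ around $(0,\xi_0)$ with the following property. For $t\in I$ and small $\delta$, the Taylor form of degree $m$ of $G_t$ at each point of $\mathcal B$ lies in $\mathcal N$, and $G_t$ is bounded in $C^{m+1}(2\mathcal B)$.

Define $\delta$ by $h=\delta^{1+b}$, and put $r=h/\delta=\delta^b$. Let $S_\delta$ be the union of the ellipsoids $\mathcal A_t(\mathcal B)$ over a grid in $I$ of spacing $C\delta^{1/2}$, with $C$ large. Then $|S_\delta|\simeq\delta^2$, and each cell meets at most one of the ellipsoids.

The preimage under $\mathcal A_t$ of a cell that meets $\mathcal A_t(\mathcal B)$ lies in a ball of radius $r$ centred in $\mathcal B$. Since $\mathcal A_t$ is affine, the corresponding component of $\boldsymbol q_h$ becomes a complex polynomial $q$ of degree less than $m$. Rescale this ball to $B$ and use Taylor's formula. The inequality $|G_t-q|\le r^{m+1}$ then implies $|F-\tilde q|\lesssim r$, where $F\in\mathcal N$ and $\deg\tilde q<m$.

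By Lemma 9, the part of the cell where $|G_t-q|\le r^{m+1}$ has volume $\lesssim\delta^{5/2}r^{3+c}$. The sum over all cells is
$$\lesssim h^{-3}\delta^{5/2}r^{3+c}=\delta^{bc-1/2}=o(\delta^2).$$
The opposite inequality thus holds on at least half of $S_\delta$. With $\lambda_+=\sup_I\lambda$, we obtain
$$\|\nabla u-\boldsymbol q_h\|_{L^2(S_\delta)}\gtrsim\delta^{\lambda_+}r^{m+1}=h^{\,m+(\lambda_++b-m)/(1+b)} .$$
As $I$ shrinks and $b\to5m/6$, the exponent tends to $m-(m-6\lambda_0)/(5m+6)$. ∎

## 6 Variable polynomial degrees

In this section the constants do not depend on $k$. The *logarithmic measure* on $(0,\infty)$ is $dr/r$.

**Lemma 10 (Approximation along a ray).** *Let $\lambda$ lie in a compact subset of $(0,1)$, and let $p$ be a polynomial in one variable of degree at most $k$. If $|r^{1-\lambda}p(r)-1|\le\eta$ on a set of logarithmic measure $\Lambda>0$, then*
$$\log(1/\eta)\lesssim\log(k+2)+(k+1)\log(1+1/\Lambda).$$

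*Proof.* Put $\Delta=\Lambda/(k+2)$. Choose points $r_0<\dots<r_{k+1}$ at which the inequality holds, with $r_{i+1}/r_i\ge e^\Delta$. The divided difference of $p$ at these points vanishes. That of $r^{\lambda-1}$ has absolute value
$$\frac{\sin\pi\lambda}\pi\int_0^\infty\frac{s^{\lambda-1}\,ds}{\prod_i(r_i+s)}\gtrsim\frac{r_0^\lambda}{(k+2)\prod_ir_i},$$
as one sees by keeping only $s\le r_0/(k+2)$. Therefore
$$\frac1{k+2}\lesssim\eta\sum_i\Big(\frac{r_i}{r_0}\Big)^{\lambda}\prod_{l\ne i}\Big|1-\frac{r_i}{r_l}\Big|^{-1}\le\eta\,(k+2)\prod_{l=1}^{k+1}(1-e^{-l\Delta})^{-2}.$$
In the last step, the factor with $l=0$ absorbs $(r_i/r_0)^\lambda$. Finally,
$$-\sum_{l=1}^{k+1}\log(1-e^{-l\Delta})\le-\frac1\Delta\int_0^\Lambda\log(1-e^{-s})\,ds\lesssim(k+2)\log(1+1/\Lambda).\qquad∎$$

*Proof of Theorem 5.* Take the $x_1$-axis tangent to $\Gamma$ at $x_0=0$, and the $x_2$-axis pointing into $\operatorname{int}\mathcal C'$. For $(x_1,s)$ in a small square $Q$ around the origin, consider the straight rays
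$$x(x_1,s,r)=\big(x_1,\ \phi_2(x_1)+r,\ \phi_3(x_1)+rs\big).$$
This map has Jacobian $r$ in absolute value. By Lemma 2, a suitable fixed directional derivative $v$ of $u$ satisfies
$$v=A(x_1,s)\,r^{\lambda-1}\big(1+O(r^\varsigma)\big),\qquad|A|\simeq1,$$
where $\lambda$ is evaluated at the foot of the ray.

Suppose that the theorem fails. Then for some $b>0$ and arbitrarily large $N=L^4$ there is an admissible field with error at most $e^{-bL}$. Let $q$ be its component corresponding to $v$.

*Step 1: some cell has degree $\simeq L$ and is accurate on many rays.* Give the region $e^{-bL/2}\le r\le e^{-bL/4}$ the measure
$$d\mathfrak m=dx_1\,ds\,\frac{dr}r=r^{-2}dx .$$
Its total mass is $\simeq L$, and $\int|v-q|^2d\mathfrak m\le1$. Outside a set of mass at most $1$ we have $|v-q|\le1$, and hence
$$|r^{1-\lambda}q/A-1|\le\eta:=e^{-cL} \tag{6.1}$$
for a fixed $c>0$.

Since $\sum_T(k_T+1)^3\le6L^4$, some cell, of degree $k$, satisfies (6.1) on a set of mass $\gtrsim((k+1)/L)^3$. From now on $q$ is the polynomial of this cell.

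Let $\Lambda(x_1,s)$ be the logarithmic measure of that set on a ray. Since $\log(k+2)=o(L)$, Lemma 10 gives $\Lambda\le(e^{c'L/(k+1)}-1)^{-1}$. Integrating over $Q$ yields
$$\Big(\frac{k+1}L\Big)^3\lesssim\frac1{e^{c'L/(k+1)}-1}.$$
This fails when $(k+1)/L$ is small and when it is large, so $k\simeq L$. It follows that $\Lambda\lesssim1$ and $\int_Q\Lambda\gtrsim1$. Hence $\Lambda\gtrsim1$ on a set $\Sigma\subset Q$ with $|\Sigma|\gtrsim1$.

*Step 2: the polynomial grows rapidly along these rays.* Fix a ray in $\Sigma$. Write $p(r)=q/A$ on it, and let $M(r)=\max_{|z|\le r}|p(z)|$ for complex $z$. Factoring $p$ shows that
$$\int_0^\infty\log\frac{M(r)}{|p(r)|}\,\frac{dr}r\le k\int_0^\infty\log\frac{r+1}{|r-1|}\,\frac{dr}r\lesssim L .$$
Split the set considered in Step 1 into a lower and an upper half of equal logarithmic measure. By the last bound and (6.1), the upper half contains a point $r_*$ with $M(r_*)\le e^{CL}$.

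Let $p_l$ be the Taylor polynomial of $p$ at $0$ of degree $l=\lfloor\varepsilon L\rfloor$. For a small fixed $\varepsilon$, Lemma 10 shows that $|r^{1-\lambda}p_l-1|\le2\eta$ cannot hold throughout the lower half. At some $r\le r_*$, Cauchy's estimates therefore give
$$\eta\le|p(r)-p_l(r)|\le2M(1)\,r_*^{\,l+1}.$$
Since $r_*\le e^{-bL/4}$, we obtain $M(r_*)\le M(1)r_*^{\,l/2}$ for large $L$. The three circles theorem then yields
$$M(r)\le M(1)\,r^{l/2}\qquad\text{for }e^{-bL/4}\le r\le1. \tag{6.2}$$

*Step 3: such growth forces an algebraic relation.* Extend $x(x_1,s,r)$ holomorphically to a bidisc around $Q$, times $\{|r|\le1\}$. Let $\mathbb B\subset\mathbb C^3$ be a closed ball containing its image, and put
$$\varphi_L=\frac1k\log\frac{|q|}{\max_{\mathbb B}|q|}.$$
These functions are plurisubharmonic, have maximum $0$ on $\mathbb B$, and satisfy $\varphi_L\le\log(1+|z|)+C$. By (6.2),
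$$\varphi_L(x(x_1,s,r))\le c_1\log|r|\qquad\text{for }(x_1,s)\in\Sigma,\quad e^{-bL/4}\le|r|\le1,$$
with $c_1>0$ fixed.

Subsets of a fixed compact segment in a disc whose length is bounded below also have harmonic measure bounded below, on any smaller disc. We apply the two-constants theorem first in $s$ and then in $x_1$. This gives the same inequality, with a fixed $c_2>0$ in place of $c_1$, for all $(x_1,s)$ in a smaller bidisc.

By compactness [19, Theorem 4.1.9], a subsequence of $\varphi_L$ converges in $L^1_{\rm loc}$ to a plurisubharmonic $\varphi\not\equiv-\infty$ of logarithmic growth. It satisfies $\varphi(x(x_1,s,r))\le c_2\log|r|$ almost everywhere for $(x_1,s)$ in that bidisc and $|r|<1$.

Now (BS) with $\psi=4\varphi/c_2$ gives a polynomial $F\ne0$. The real Jacobian of the complex map $x$ is $|r|^2$, so
$$\int|F(x(x_1,s,r))|^2\,|r|^{-2}<\infty,$$
with the integral taken over the complex variables. Hence $F$ vanishes at $r=0$, that is, on $\Gamma$. This contradicts $n=3$. ∎

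## 7 Construction of the meshes

Let $\nu\ge1$ and $j\ge2$. We say that the edge has *contact $j$ in degree $\nu$* at $x_0$ if there are polynomial maps $g_{t_1}:\mathbb R^3\to\mathbb R^2$ of degree at most $\nu$, depending continuously on $t_1$ near $0$, such that:

- $g_{t_1}\circ\gamma$ vanishes to order at least $j$ at $t_1$;
- $Dg_0(x_0)$ has rank two.

**Proposition 11 (Graded curved meshes).** *Suppose that the edge has contact $j$ in degree $\nu$ at $x_0$, and that*
$$0<s\le\frac{\lfloor k/\nu\rfloor+1}3,\qquad s<j\lambda_0 .$$
*Then there is a neighbourhood $U$ such that, for every $N$, the set $\Omega\cap U$ has a mesh of $O(N)$ cells of diameter $O(N^{-1/3})$ on which the best error is $O(N^{-s})$.*

*Proof.* Choose $\mu<\lambda_0$ and $\alpha$ such that $1/j<\alpha<\min(3/j,\mu/s)$. Put $p=\lfloor k/\nu\rfloor$, and let $U$ be a small cylinder in the coordinates $(t,y)$.

Divide $\Omega\cap U$ into dyadic layers $\delta<|y|\le2\delta$ with $\delta\ge\delta_*:=N^{-1/\alpha}$, and a remaining inner tube. Cut each layer into pieces of length $\ell\simeq\delta^{1/j}$. Each piece is the image of a fixed rectangular box of parameters $(\tau,r,\vartheta)$ under
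$$t=t_1+\ell\tau,\qquad y=\delta r(\cos\vartheta,\sin\vartheta).$$
By (2.1), all derivatives of $\delta^{1-\mu}\nabla u$ in these parameters are bounded.

Consider the map
$$\Psi=\Big(\frac{\gamma'(0)\cdot(x-\gamma(t_1))}\ell,\ \frac{g_{t_1}(x)}\delta\Big).$$
Its derivatives in the parameters are bounded. Indeed, $g_{t_1}=(t-t_1)^jG_0(t)+G_1(t,y)\,y$ with uniformly smooth $G_0$ and $G_1$, and $\ell^j\simeq\delta$. The Jacobian of $\Psi$ is bounded away from zero, because the scale factors cancel and the map $x\mapsto(\gamma'(0)\cdot x,\,g_0(x))$ is regular at $x_0$.

Cut the parameter box into $K_\delta^3$ equal boxes, where $K_\delta=\lceil(N\delta^\alpha)^{1/3}\rceil$. Their images are the cells. On each cell, approximate $\nabla u$ by its Taylor polynomial of degree $p$ in the local coordinates $\Psi$. This is a polynomial in $x$ of degree at most $p\nu\le k$, and the pointwise error is $\lesssim\delta^{\mu-1}K_\delta^{-p-1}$.

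The number of cells is
$$\lesssim\sum_\delta\delta^{-1/j}N\delta^\alpha\lesssim N,$$
and their diameters are $\lesssim\delta^{1/j-\alpha/3}N^{-1/3}\lesssim N^{-1/3}$. The squared error is
$$\lesssim\sum_\delta\delta^{2\mu}(N\delta^\alpha)^{-2s}\lesssim N^{-2s}.$$

Finally, cut the inner tube into pieces of length $N^{-1/3}$ and use the zero field there. Its radius is $\lesssim\delta_*\le N^{-1/3}$, and its error is $\lesssim\delta_*^\mu\le N^{-s}$. ∎

*Proof of Theorem 4, parts 2 and 3.* Orthogonal projection onto the normal plane at $\gamma(t_1)$ gives contact $2$ in degree $1$. Proposition 11 with $s=(k+1)/3<2\lambda_0$ proves part 2.

For part 3, repeat the proof of the proposition with $\Psi=((t-t_1)/\ell,\,y/\delta)$, with $p=k$ and $s=(k+1)/3$, and with any $j\ge2$ such that $j\lambda_0>s$. ∎

*Proof of the lower bounds on $\sigma_k$ in Theorem 3.* Suppose first that $n=1$ and that $x_0$ is a smooth point of $Z$. Two real polynomials vanishing on $Z$ then have independent gradients at $x_0$. They give arbitrary contact in a fixed degree $\nu$, and so $\sigma_k\ge k/(3\nu)$.

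Now let $n\ge2$. The restrictions of $\mathbb P^{\nu-1}$ to $\Gamma$ form a space of dimension
$$D_\nu\ge\binom{\nu-1+n}n\ge\frac{\nu^n}{n!}.$$
For every $\nu$, exclude the zeros of the Wronskian of this space. This removes a countable subset of $\Gamma$. Near any remaining point $x_0$, write $\Gamma$ as a graph over $x_1$. For $i=2,3$ we can then find $p_{i,b}\in\mathbb P^{\nu-1}$, continuous in $b$, whose restriction to $\Gamma$ is
$$\frac{\phi_i(x_1)-\phi_i(b)}{x_1-b}+O(|x_1-b|^{D_\nu}).$$
The two polynomials $x_i-\phi_i(b)-(x_1-b)\,p_{i,b}(x)$ give contact $D_\nu+1$ in degree $\nu$. Proposition 11 yields
$$\sigma_k\ge\min\Big(\frac k{3\nu},\ \frac{\nu^n}{2\,n!}\Big).$$
The choice $\nu=\lceil k^{1/(n+1)}\rceil$ gives $\sigma_k\ge ck^{n/(n+1)}$, as required. ∎
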